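# Coherence of equational extensions by gluing over homotopy classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bocquet proved a coherence theorem for extensions of second-order generalized algebraic theories by strict equalities: when the ∞-congruence generated by the new equations is 0-truncated, the comparison map to the strict theory is a trivial fibration. His proof follows Hofmann's, and quotients the syntax by a coherent system of equivalences between types. We give a shorter proof, which constructs no such equivalences and no quotient of a model. We interpret the strict theory in a gluing of presheaves, where each context denotes the homotopy classes of substitutions into it, and evaluate at the identity substitution. The argument is constructive, and it lifts the terms over a context as soon as that single context is 0-truncated.

*Keywords:* conservativity, coherence, dependent type theory, strict equalities, gluing.

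## 1. Introduction

A type theory becomes easier to use when some of its identifications are turned into strict equalities. A conservativity theorem says that this creates no new inhabitants of old types. The first such theorem is due to Hofmann [Hof95], who showed that equality reflection is conservative in the presence of function extensionality and uniqueness of identity proofs.

Bocquet [Boc20, Boc23] extended Hofmann's result to theories with higher-dimensional content. Given a theory $\mathcal T$ and a family $E$ of homotopies, he considers two extensions. In $\mathcal T_E$, the homotopies of $E$ become strict equalities. In $\mathcal T^\infty_{\widehat E}$, they are lifted to a new layer of identity types. The fragment of $\mathcal T^\infty_{\widehat E}$ whose types avoid this layer is written $\mathcal T_{\widehat E}$. The main theorem of [Boc23] says that $\mathcal T_{\widehat E}\to\mathcal T_E$ is surjective on types and terms when the new identity types have no nontrivial loops.

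The semantic proofs in this area [Hof95, Boc23, KL25, Spa25] share one plan. They single out canonical equivalences between contexts and between types, prove that these are coherent, and collapse them to identities. In [Boc23] this takes a theory of fibrant congruences, a recursive construction of the equivalences, and fourteen further lemmas. The syntactic proofs of Hofmann's theorem [Our05, WST19] use heterogeneous equality instead. They rely on universes, which are not available here.

Our proof never compares two different types. Over a context without nontrivial loops, homotopy classes of terms behave like the elements of sets. We use this to interpret each context by the presheaf of homotopy classes of substitutions into it. A type only has to be interpreted up to a specified isomorphism, so no strict equation between types has to be forced. The interpretation of every term is then determined, and what remains is one verification for each type former.

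The general tools are not new. The glued model is the usual one [KHS19]. Gluing has been used to prove fullness for extensions of logical frameworks and for two-level type theory [GS20, Kov22]. Recording an isomorphism alongside each interpretation is the iso-gluing that Bocquet sketches for the Yoneda embedding [Boc23, §6.2]. Our contribution is to carry out this argument with homotopy classes, over the category of loop-free contexts, and to show that it replaces the quotient construction entirely.

### Outline of the paper

Section 2 recalls the setting. Section 3 proves the few facts about identity types that we need, and Section 4 describes the glued model. Section 5 proves the main theorem.

**Theorem** (Simplified statement of Theorem 5.1). *If $\mathcal T^\infty_{\widehat E}$ is merely 0-truncated relatively to $K:\mathcal T_{\widehat E}\to\mathcal T^\infty_{\widehat E}$, then $\mathcal T_{\widehat E}\to\mathcal T_E$ is a trivial fibration.*

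This is [Boc23, Theorem 8.1]. We also obtain the criterion for Morita equivalence [Boc23, Theorem 6.6]. No lemma of that paper is used in these proofs.

One point about the hypothesis needs care. The statement of [Boc23, Theorem 8.1] prints the domain of $K$ as $\mathcal T$. The accompanying diagram and the proof use the domain $\mathcal T_{\widehat E}$, as we do. Section 6, which is not part of the proof, shows that this is necessary: with domain $\mathcal T$ the statement is false. For the Morita criterion, we show that truncatedness over the contexts of $\mathcal T$ does suffice.

## 2. Background

### 2.1. Metatheory

We work constructively, in extensional type theory with universes, quotient inductive-inductive types and effective quotients. "Exists" and "surjective" always refer to mere existence. A function that is constant on the fibres of a surjection factors uniquely through it. We use no other form of choice.

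### 2.2. Categories with families

A **$(\Sigma,\Pi_{\mathsf{rep}})$-CwF** is a category with families together with a presheaf of *representable types*, mapping to the presheaf of types. Both kinds of types have $\mathbf 1$ and $\Sigma$, and there are $\Pi$-types with representable domains. These type formers satisfy $\beta$ and $\eta$ strictly. Our constructions on types apply verbatim to representable types, and we do not repeat them.

A **$(\Sigma,\Pi_{\mathsf{rep}},\mathsf{Id})$-CwF** also has weak identity types satisfying function extensionality. Weak means that the based eliminator $\mathsf J$ computes on $\mathsf{refl}$ only up to an identification $\mathsf J_\beta$. Such a CwF is **extensional** if it satisfies equality reflection and every identification equals $\mathsf{refl}$.

Morphisms preserve all structure strictly. A morphism $F$ is **bijective on terms** if every map $\mathsf{Tm}(\Gamma,A)\to\mathsf{Tm}(F\Gamma,FA)$ is bijective. It is a **trivial fibration** if these maps are surjective, and so are its actions on the types and on the representable types over each $\Gamma$.

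### 2.3. Second-order generalized algebraic theories

A **presentation** is a well-ordered list of generating sorts, generating terms and equations between terms, each formed over the preceding ones. A generating sort $\mathbf S$ is a type or a representable type over a context $\partial\mathbf S$. There are no equations between types. In a CwF given by a presentation, every context is a finite telescope of types.

A **second-order generalized algebraic theory** (SOGAT) is a $(\Sigma,\Pi_{\mathsf{rep}})$-CwF given by a presentation.

**Lemma 2.1.** *Let $\mathcal A$ be given by a presentation, with or without identity types, and let $U:\mathcal M\to\mathcal A$ be a morphism that is bijective on terms. Suppose that, over every context of $\mathcal M$ above $\partial\mathbf S$, we are given a lift of the generating sort $\mathbf S$. Then $U$ has a section.*

*Proof.* Proceed along the presentation. Send a sort to its given lift and a term to its unique lift. The equations hold because $U$ is injective on terms. The composite with $U$ fixes the generators, so it is the identity. ∎

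### 2.4. Equational extensions and partial saturation

Fix a SOGAT $\mathcal T$ with **homotopy relations**. This means that each generating sort has a type-valued relation $x\sim y$ with a term $\mathsf{hrefl}:x\sim x$. Fix also a family $E$ of homotopies $\Gamma\vdash p:x\sim y$, called **marked**. Following [Boc23], we consider three CwFs.

- $\mathcal T_E$ is the SOGAT obtained by adding $x=y$ and $p=\mathsf{hrefl}$ for each marked $p$.
- $\mathcal X\triangleq\mathcal T^1_E$ is the initial extensional CwF with a $(\Sigma,\Pi_{\mathsf{rep}})$-morphism $L:\mathcal T_E\to\mathcal X$.
- $\mathcal C\triangleq\mathcal T^\infty_{\widehat E}$ is the initial *partially saturated* $(\Sigma,\Pi_{\mathsf{rep}},\mathsf{Id})$-CwF under $\mathcal T$. To describe it, let $\mathsf{toHpty}:\mathsf{Id}(x,y)\to(x\sim y)$ be defined by $\mathsf J$ from $\mathsf{hrefl}$. Then $\mathcal C$ has the presentation of $\mathcal T$, followed by terms witnessing that the fibre of $\mathsf{toHpty}$ over each marked $p$ is contractible.

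In an extensional CwF, these witnesses exist exactly when $x=y$ and $p=\mathsf{hrefl}$, and they are then unique. So morphisms from $\mathcal C$ to an extensional CwF correspond to morphisms from $\mathcal T_E$. This gives $G:\mathcal C\to\mathcal X$ and the following universal property.

**Lemma 2.2.** *Every morphism from $\mathcal C$ to an extensional CwF factors uniquely through $G$.* ∎

Finally, factor $\mathcal T\to\mathcal C$ through $\mathcal T_{\widehat E}$, so that $K:\mathcal T_{\widehat E}\to\mathcal C$ is bijective on terms and $\mathcal T\to\mathcal T_{\widehat E}$ is left orthogonal to all morphisms that are bijective on terms. The morphism $L$ is bijective on terms; we prove this in Lemma 5.9, without reference to $\mathcal T_{\widehat E}$. Orthogonality therefore gives a unique $F$ under $\mathcal T$ making this square commute:

$$
\begin{array}{ccc}
\mathcal T_{\widehat E}&\xrightarrow{\ F\ }&\mathcal T_E\\
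{\scriptstyle K}\big\downarrow&&\big\downarrow{\scriptstyle L}\\
\mathcal C&\xrightarrow{\ G\ }&\mathcal X .
\end{array}
$$

A morphism $\mathcal T\to\mathcal A$ is a **weak equivalence** if it has the following property. Whenever $\sigma:\Gamma\to\partial\mathbf S$ is in $\mathcal T$ and $\Gamma\vdash x:\mathbf S[\sigma]$ is in $\mathcal A$, there exist a term $x_0$ of $\mathcal T$ and a homotopy $x_0\sim x$ in $\mathcal A$. The extension $\mathcal T\to\mathcal T_E$ is a **Morita equivalence** if it is a weak equivalence. This is Bocquet's version of a notion of Isaev [Isa18].

## 3. Truncated contexts

For terms $a,a'$ of the same type in $\mathcal C$, write $a\simeq a'$ if there exists a term of $\mathsf{Id}(a,a')$. We then call $a$ and $a'$ **related**.

A substitution $\Delta\to\Gamma$ is the same as a term over $\Delta$ of the iterated $\Sigma$-type of the telescope $\Gamma$. So $\simeq$ also applies to substitutions. We write substitutions into $\Gamma.A$ as pairs $(\gamma,a)$.

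**Lemma 3.1.**

1. *The relation $\simeq$ is an equivalence relation, stable under substitution and under composition on either side. If $a\simeq a'$, then $(\gamma,a)\simeq(\gamma,a')$.*
2. *If $\gamma\simeq\gamma'$ and $a:A[\gamma]$, there exists $a':A[\gamma']$ with $(\gamma,a)\simeq(\gamma',a')$.*
3. *If $A$ is representable and $b\simeq b'$ over $\Delta.A$, then $\lambda b\simeq\lambda b'$.*
4. *$G$ sends related terms, and related substitutions, to equal ones.*

*Proof.* For (1), use inversion, concatenation and the action of maps on identifications, all defined by $\mathsf J$. For (2), take the transport $a'=p_*a$ along an identification $p$ and apply $\mathsf J$ to $p$. The base case follows from $\mathsf{refl}_*a\simeq a$, which is an instance of $\mathsf J_\beta$. Item (3) is function extensionality, and (4) is equality reflection. ∎

**Definition 3.2.** A context $\Delta$ of $\mathcal C$ is **truncated** if $p\simeq\mathsf{refl}$ for every loop $\Delta\vdash p:\mathsf{Id}_A(a,a)$, in any type $A$.

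In the terminology of [Boc23], $\mathcal C$ is *merely 0-truncated relatively to* a functor when all contexts in the image of that functor are truncated.

**Lemma 3.3.** *Let $\Delta$ be truncated.*

1. *If $(x,b)\simeq(x,b')$ in a $\Sigma$-type over $\Delta$, then $b\simeq b'$. In particular, $(\gamma,a)\simeq(\gamma,a'):\Delta\to\Gamma.A$ implies $a\simeq a'$.*
2. *Any two terms $p,q:\mathsf{Id}(a,b)$ over $\Delta$ are related.*
3. *If $A$ is representable, then $\Delta.A$ is truncated.*

*Proof.* (1) By $\mathsf J$, an identification from $(x,b)$ to $(x',b')$ yields $p:\mathsf{Id}(x,x')$ with $p_*b\simeq b'$. Here $p$ is a loop, so $b\simeq\mathsf{refl}_*b\simeq p_*b\simeq b'$.

(2) By $\mathsf J$, we have $(b,p)\simeq(a,\mathsf{refl})\simeq(b,q)$ in $\Sigma_y\,\mathsf{Id}(a,y)$. Apply (1).

(3) We adapt Voevodsky's argument on function extensionality (see [Uni13, §4.9]). Let $p$ be a loop at $b:B$ over $\Delta.A$. Then $(b,\mathsf{refl})\simeq(b,p)$ in $\Sigma_y\,\mathsf{Id}(b,y)$. Abstract over $A$ using Lemma 3.1(3), and apply the canonical map

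$$\Pi_{x:A}\Sigma_{y:B}\,\mathsf{Id}(b,y)\longrightarrow\Sigma_{g:\Pi(A,B)}\Pi_{x:A}\,\mathsf{Id}(b,g\,x).$$

We get $(\lambda b,\lambda\,\mathsf{refl})\simeq(\lambda b,\lambda p)$ over $\Delta$. By (1), $\lambda\,\mathsf{refl}\simeq\lambda p$. Applying both sides to the variable of type $A$ gives $\mathsf{refl}\simeq p$. ∎

## 4. The glued model

Let $\mathcal D$ be the full subcategory of $\mathcal C$ on the truncated contexts. In Sections 4 and 5, $\Delta$ and $\Delta'$ range over $\mathcal D$. The restriction of an element $x$ of a presheaf along $\delta:\Delta'\to\Delta$ is written $x\delta$.

We glue $\mathcal X$ to the presheaves on $\mathcal D$, along $X\mapsto\mathcal X(G-,X)$.

**Construction 4.1.** The CwF $\mathcal G$ has the following components.

- A context is a context $X$ of $\mathcal X$, a presheaf $X^\bullet$ on $\mathcal D$, and natural maps $|{-}|:X^\bullet(\Delta)\to\mathcal X(G\Delta,X)$.
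- A substitution is a substitution $\sigma$ of $\mathcal X$ and a natural map $\sigma^\bullet$ with $|\sigma^\bullet x|=\sigma\circ|x|$.
- A type over $(X,X^\bullet)$ is a type $A$ over $X$, a dependent presheaf $A^\bullet$ over $X^\bullet$, and natural maps $|{-}|:A^\bullet(x)\to\mathsf{Tm}(G\Delta,A[|x|])$ for $x\in X^\bullet(\Delta)$. A representable type is the same data with $A$ representable.
- A term is a term $t$ of $A$ and a natural section $t^\bullet$ of $A^\bullet$ with $|t^\bullet x|=t[|x|]$.

Substitution acts on second components by precomposition. Context extension, $\mathbf 1$ and $\Sigma$ are defined componentwise. The other type formers have their first components in $\mathcal X$, and the following second components.

- $\mathsf{Id}(t,u)^\bullet(x)$ is $\{\star\mid t^\bullet x=u^\bullet x\}$, with $|\star|=\mathsf{refl}$.
- $\Pi(A,B)^\bullet(x)$ is the set of pairs $(f,\varphi)$, with $|(f,\varphi)|=f$. Here $f\in\mathsf{Tm}(G\Delta,\Pi(A,B)[|x|])$, and $\varphi$ is a natural family
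$$\varphi(\delta,\alpha)\in B^\bullet(x\delta,\alpha)\qquad(\delta:\Delta'\to\Delta,\ \alpha\in A^\bullet(x\delta))$$
such that $|\varphi(\delta,\alpha)|=f[G\delta]\,|\alpha|$.

Application evaluates $\varphi$ at $\delta=\mathrm{id}$. The abstraction of $(b,b^\bullet)$ has $\varphi(\delta,\alpha)=b^\bullet(x\delta,\alpha)$ at $x$. The $\beta$ and $\eta$ laws follow from those of $\mathcal X$ and naturality. All these formulas commute with precomposition, so they are strictly stable under substitution.

The type $\mathsf{Id}(t,u)$ has a term exactly when $t=u$ and $t^\bullet=u^\bullet$, and this term is unique. Hence $\mathcal G$ is an extensional CwF, and the first projection $P:\mathcal G\to\mathcal X$ is a morphism.

## 5. Lifting terms through the glued model

In this section we prove the following theorem.

**Theorem 5.1.** *Let $\mathcal T$ be a SOGAT with homotopy relations and $E$ a family of homotopies of $\mathcal T$. If $K\Gamma$ is truncated for every context $\Gamma$ of $\mathcal T_{\widehat E}$, then $F:\mathcal T_{\widehat E}\to\mathcal T_E$ is a trivial fibration.*

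The hypothesis is not needed until the final step. We first build a morphism $\mathcal C\to\mathcal G$ that interprets each context $\Gamma$ by $\mathcal C(-,\Gamma)/{\simeq}$, up to isomorphism.

### 5.1. Exact lifts

Let $\rho$ be a natural map from $\mathcal C(-,\Gamma)$ to a presheaf on $\mathcal D$. Call $\rho$ **invariant** if $\gamma\simeq\gamma'$ implies $\rho\gamma=\rho\gamma'$. Call it **exact** if it is invariant, its components are surjective, and $\rho\gamma=\rho\gamma'$ implies $\gamma\simeq\gamma'$.

**Definition 5.2.** An **exact lift of a context** $\Gamma$ of $\mathcal C$ is a context $(G\Gamma,\Gamma^\bullet)$ of $\mathcal G$ with an exact map $\rho_\Gamma:\mathcal C(-,\Gamma)\to\Gamma^\bullet$ such that $|\rho_\Gamma\gamma|=G\gamma$.

Over it, an **exact lift of a type** $A$ is a type $(GA,A^\bullet)$ of $\mathcal G$ with natural maps

$$\rho_A(\gamma,-):\mathsf{Tm}(\Delta,A[\gamma])\to A^\bullet(\rho_\Gamma\gamma),\qquad|\rho_A(\gamma,a)|=Ga,$$

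such that the map $\rho_{\Gamma.A}(\gamma,a)\triangleq(\rho_\Gamma\gamma,\rho_A(\gamma,a))$ is exact.

The last condition can be checked one fibre at a time.

**Lemma 5.3.** *The map $\rho_{\Gamma.A}$ is exact if and only if it is invariant and satisfies the following **fibre condition**: each $\rho_A(\gamma,-)$ is surjective and identifies only related terms.*

*Proof.* Suppose that $\rho_{\Gamma.A}$ is exact. Given $\alpha\in A^\bullet(\rho_\Gamma\gamma)$, write $(\rho_\Gamma\gamma,\alpha)=\rho_{\Gamma.A}(\gamma',a')$. Then $\gamma'\simeq\gamma$, so Lemma 3.1(2) gives $(\gamma,a)\simeq(\gamma',a')$, and $\rho_A(\gamma,a)=\alpha$. If $\rho_A(\gamma,a)=\rho_A(\gamma,a')$, then $(\gamma,a)\simeq(\gamma,a')$, and $a\simeq a'$ by Lemma 3.3(1).

Conversely, assume invariance and the fibre condition. Surjectivity of $\rho_{\Gamma.A}$ is immediate. If $\rho_{\Gamma.A}(\gamma,a)=\rho_{\Gamma.A}(\gamma',a')$, then $\gamma\simeq\gamma'$, so $(\gamma',a')\simeq(\gamma,a'')$ for some $a''$. Invariance gives $\rho_A(\gamma,a'')=\rho_A(\gamma,a)$. Hence $a''\simeq a$, and $(\gamma',a')\simeq(\gamma,a)$. ∎

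**Lemma 5.4.** *Over any exact lift of $\Gamma$, every type $A$ has a canonical exact lift.*

*Proof.* For $x\in\Gamma^\bullet(\Delta)$, put

$$A^\bullet(x)\triangleq\{(\gamma,a):\Delta\to\Gamma.A\mid\rho_\Gamma\gamma=x\}/{\simeq}.$$

Let $\rho_A(\gamma,a)$ be the class of $(\gamma,a)$, and let $|{-}|$ send this class to $Ga$. This is well defined by Lemma 3.1(4). Up to isomorphism, $\rho_{\Gamma.A}$ is the quotient map onto $\mathcal C(-,\Gamma.A)/{\simeq}$, so it is exact. ∎

Once contexts and types have exact lifts, substitutions and terms lift automatically. For $\sigma:\Theta\to\Gamma$ and $\Gamma\vdash a:A$, define

$$\sigma^\bullet(\rho_\Theta\theta)\triangleq\rho_\Gamma(\sigma\theta),\qquad a^\bullet(\rho_\Gamma\gamma)\triangleq\rho_A(\gamma,a[\gamma]).\tag{1}$$

The right-hand sides are invariant by Lemma 3.1(1). By exactness, these equations therefore determine $\sigma^\bullet$ and $a^\bullet$ uniquely. Naturality and compatibility with $|{-}|$ can be checked after composing with the surjections $\rho$, where they hold by definition. So $(G\sigma,\sigma^\bullet)$ and $(Ga,a^\bullet)$ are a substitution and a term of $\mathcal G$.

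**Construction 5.5.** We define a CwF $\mathcal M$. Its contexts and types are those of $\mathcal C$, equipped with exact lifts. Its substitutions and terms are those of $\mathcal C$, with no additional data.

The empty context is lifted by the terminal presheaf, and $\Gamma.A$ is lifted by $\rho_{\Gamma.A}$. Substitution in types is given by

$$A[\sigma]^\bullet\triangleq A^\bullet\circ\sigma^\bullet,\qquad\rho_{A[\sigma]}(\theta,a)\triangleq\rho_A(\sigma\theta,a).$$

This is an exact lift by Lemma 5.3: invariance follows from Lemma 3.1(1), and the fibre condition is inherited from $A$. Substitution is functorial by uniqueness in (1). The remaining CwF laws are those of $\mathcal C$.

There are two projections, $U:\mathcal M\to\mathcal C$ and $V:\mathcal M\to\mathcal G$, and $PV=GU$. The morphism $U$ is bijective on terms. The projection $V$ acts on substitutions and terms by (1). It is a CwF morphism, again by uniqueness in (1).

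### 5.2. Type structures

**Lemma 5.6.** *$\mathcal M$ is a $(\Sigma,\Pi_{\mathsf{rep}},\mathsf{Id})$-CwF, and both $U$ and $V$ preserve this structure.*

*Proof.* We only need to lift the type formers. All operations on terms, and their equations, are then inherited from $\mathcal C$. In each case we take the glued type from Construction 4.1, and it remains to define $\rho$.

**Unit and $\Sigma$-types.** Put $\rho_{\mathbf 1}(\gamma,\star)\triangleq\star$ and

$$\rho_{\Sigma(A,B)}(\gamma,(a,b))\triangleq\big(\rho_A(\gamma,a),\ \rho_B((\gamma,a),b)\big).$$

Exactness follows from the isomorphisms $\Gamma.\mathbf 1\cong\Gamma$ and $\Gamma.\Sigma(A,B)\cong\Gamma.A.B$.

**Identity types.** Let $a,b:A$. By Lemma 5.3, $a^\bullet(\rho_\Gamma\gamma)=b^\bullet(\rho_\Gamma\gamma)$ holds exactly when $a[\gamma]\simeq b[\gamma]$. So $\rho_{\mathsf{Id}(a,b)}(\gamma,p)\triangleq\star$ is well defined and surjective on each fibre. It identifies only related terms by Lemma 3.3(2). Invariance follows from that of $\rho_\Gamma$.

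**$\Pi$-types.** Let $A$ be representable. For $f:\Pi(A,B)[\gamma]$ over $\Delta$, put $\rho_{\Pi(A,B)}(\gamma,f)\triangleq(Gf,\varphi)$, where

$$\varphi\big(\delta,\rho_A(\gamma\delta,a)\big)\triangleq\rho_B\big((\gamma\delta,a),\,f[\delta]\,a\big).$$

Every element of $A^\bullet(\rho_\Gamma(\gamma\delta))$ has the form $\rho_A(\gamma\delta,a)$. That $\varphi$ is well defined, and that the result is invariant, both follow from this claim, applied after restriction along $\delta$:

> If $(\gamma,f)\simeq(\gamma',f')$ and $(\gamma,a)\simeq(\gamma',a')$ over a truncated context, then $(\gamma,a,f\,a)\simeq(\gamma',a',f'a')$.

To prove the claim, use Lemma 3.1(2) to find $a''$ with $(\gamma,f,a)\simeq(\gamma',f',a'')$. Then $(\gamma',a'')\simeq(\gamma,a)\simeq(\gamma',a')$, so $a''\simeq a'$ by Lemma 3.3(1). Hence $(\gamma,f,a)\simeq(\gamma',f',a')$. Now compose with the evaluation map $\Gamma.\Pi(A,B).A\to\Gamma.A.B$.

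Naturality and compatibility with $|{-}|$ are immediate from the formula. For the fibre condition, fix $\gamma:\Delta\to\Gamma$. The context $\Delta.A[\gamma]$ belongs to $\mathcal D$ by Lemma 3.3(3). Let $\mathbf p$ be its projection and $\mathbf q$ its last variable. For $(t,\varphi)\in\Pi(A,B)^\bullet(\rho_\Gamma\gamma)$, consider the *generic value*

$$v\triangleq\varphi\big(\mathbf p,\rho_A(\gamma\mathbf p,\mathbf q)\big).$$

It determines $(t,\varphi)$. Indeed, $t=\lambda|v|$ by $\eta$, and by naturality $\varphi(\delta,\rho_A(\gamma\delta,a))$ is the restriction of $v$ along $(\delta,a):\Delta'\to\Delta.A[\gamma]$.

The generic value of $\rho_{\Pi(A,B)}(\gamma,\lambda b)$ is $\rho_B((\gamma\mathbf p,\mathbf q),b)$. So surjectivity follows from the fibre condition for $B$. If $\lambda b$ and $\lambda b'$ have the same image, that condition also gives $b\simeq b'$, and then $\lambda b\simeq\lambda b'$ by Lemma 3.1(3).

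**Stability and preservation.** Each formula for $\rho$ commutes with replacing $\gamma$ by $\sigma\theta$, so the type formers are stable under substitution. By construction, $U$ preserves all the structure and $V$ preserves the type formers. By (1) and the formulas above, $V$ preserves pairing and application, and hence their inverses.

The operations on identity types are preserved because $\mathcal G$ is extensional. There, $\mathsf{refl}$, $\mathsf J_\beta$ and the witnesses of function extensionality are the only terms of their types, and $\mathsf J$ is determined by $\mathsf J_\beta$ and equality reflection. ∎

### 5.3. Proof of the main theorem

We first prove a local statement, which needs no hypothesis on $\mathcal T$ or $E$.

**Theorem 5.7.** *For every truncated context $\Delta$ of $\mathcal C$ and every type $A$ over $\Delta$, the morphism $G$ induces a bijection*

$$\mathsf{Tm}_{\mathcal C}(\Delta,A)/{\simeq}\ \longrightarrow\ \mathsf{Tm}_{\mathcal X}(G\Delta,GA).$$

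*Proof.* By Lemmas 2.1, 5.4 and 5.6, $U$ has a section $s:\mathcal C\to\mathcal M$. By Lemma 2.2, $Vs=SG$ for some $S:\mathcal X\to\mathcal G$. Since $PSG=GUs=G$, uniqueness in Lemma 2.2 gives $PS=\mathrm{id}$.

Equip $\Delta$ and $A$ with the exact lifts given by $s$. Since $\Delta\in\mathcal D$, we have the element $x\triangleq\rho_\Delta(\mathrm{id})\in\Delta^\bullet(\Delta)$, and $|x|=\mathrm{id}$.

Let $t\in\mathsf{Tm}(G\Delta,GA)$. Then $St=(t,t^\bullet)$ is a term of $SGA=(GA,A^\bullet)$. By Lemma 5.3, $t^\bullet x=\rho_A(\mathrm{id},a)$ for some $a$. Therefore

$$t=t[|x|]=|t^\bullet x|=|\rho_A(\mathrm{id},a)|=Ga.$$

For injectivity, suppose that $Ga=Ga'$. Applying $S$ gives $a^\bullet=a'^\bullet$. Evaluating at $x$ gives $\rho_A(\mathrm{id},a)=\rho_A(\mathrm{id},a')$, so $a\simeq a'$ by Lemma 5.3. ∎

**Remark 5.8.** Apart from the case of identity types in Lemma 5.6, this argument uses only Lemma 3.1 and Lemma 3.3(1, 3) about $\simeq$ and $\mathcal D$.

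This lets us supply the fact used to define $F$, which is stated without proof as [Boc23, Proposition 6.2].

**Lemma 5.9.** *$L$ is bijective on terms.*

*Proof.* Repeat Section 4 and the proof of Theorem 5.7 with $(\mathcal T_E,L)$ in place of $(\mathcal C,G)$. Take $\simeq$ to be equality and $\mathcal D$ to be all of $\mathcal T_E$, and omit identity types from $\mathcal M$. The properties listed in Remark 5.8 hold trivially. The universal property defining $\mathcal X$ replaces Lemma 2.2. ∎

*Proof of Theorem 5.1.* **Terms.** Let $t\in\mathsf{Tm}(F\Gamma,FA)$. Then $Lt$ is a term of $GKA$ over $GK\Gamma$, and $K\Gamma$ is truncated. By Theorem 5.7 and the bijectivity of $K$ on terms, $Lt=GKa=LFa$ for some $a\in\mathsf{Tm}(\Gamma,A)$. By Lemma 5.9, $t=Fa$.

**Types.** Call a type $B$ over a context $Y$ of $\mathcal T_E$ *liftable* if, for every $\Gamma$ and $\sigma:F\Gamma\to Y$, the type $B[\sigma]$ is the image of a type over $\Gamma$. Use the same definition for representable types. Liftability is stable under substitution and under the map from representable types to types, and $\mathbf 1$ is liftable.

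Generating sorts are liftable. Indeed, $\partial\mathbf S$ is a telescope coming from $\mathcal T$, so any $\sigma:F\Gamma\to\partial\mathbf S$ lifts one term at a time to some $\sigma_0$. Then $\mathbf S[\sigma]=F(\mathbf S[\sigma_0])$.

If $B$ and $B'$ are liftable, so are $\Sigma(B,B')$ and $\Pi(B,B')$: first write $B[\sigma]=FA$, and then lift $B'$ along the induced map $F(\Gamma.A)\to Y.B$.

Restricting $\mathcal T_E$ to its liftable types thus gives a $(\Sigma,\Pi_{\mathsf{rep}})$-CwF. Its inclusion has a section by Lemma 2.1, so every type and every representable type is liftable. Taking $\sigma=\mathrm{id}$ finishes the proof. ∎

The criterion [Boc23, Theorem 6.6] follows directly from the local statement.

**Corollary 5.10.** *If $\mathcal T\to\mathcal C$ is a weak equivalence and sends every context of $\mathcal T$ to a truncated context, then $\mathcal T\to\mathcal T_E$ is a Morita equivalence.*

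*Proof.* Let $\sigma:\Gamma\to\partial\mathbf S$ be in $\mathcal T$, and let $\Gamma\vdash t:\mathbf S[\sigma]$ be in $\mathcal T_E$. By Theorem 5.7, $Lt=Gx$ for some $x$. By hypothesis, there exist $x_0$ in $\mathcal T$ and $h:x_0\sim x$ in $\mathcal C$. By Lemma 5.9, $Gh$ comes from a homotopy $x_0\sim t$ in $\mathcal T_E$. ∎

## 6. The range of the truncatedness hypothesis

A context of $\mathcal T_{\widehat E}$ may mention transports that cannot be written in $\mathcal T$. We show that such a context can carry a loop that no context of $\mathcal T$ detects. In this section we freely use the elementary theory of h-levels [Uni13, Chapters 3 and 7], whose proofs only need weak identity types.

**Proposition 6.1.** *There are $\mathcal T$ and $E$ such that every context of $\mathcal T$ is truncated in $\mathcal C$, but $F$ is not surjective on terms.*

*Proof.* Let $\mathcal T$ have the following signature, with no representable sorts:

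- a sort $\mathbf A$, with $a_0,a_1:\mathbf A$;
- a sort $\mathbf P(x)$ for $x:\mathbf A$, with $u_0:\mathbf P(a_0)$ and $u_1:\mathbf P(a_1)$;
- a sort $\mathbf Q(x,y_0,y_1)$ for $y_0,y_1:\mathbf P(x)$; we write $Z$ for the type of tuples $(x,y_0,y_1,z)$ with $z:\mathbf Q(x,y_0,y_1)$;
- a sort $\mathbf M$, with $c:\mathbf M$, an operation $h$ from $Z$ to $\mathbf M$, and equations $h(a_0,u_0,y,z)=c$ and $h(a_1,y,u_1,z)=c$;
- a sort $\mathbf R(m,m')$ for $m,m':\mathbf M$, with $r(m):\mathbf R(m,m)$;
- a sort $\mathbf N(w)$ for $w:\mathbf R(c,c)$, with $n:\mathbf N(r(c))$.

The homotopy relation is $(\mathbf R,r)$ on $\mathbf M$, and $\mathbf 1$ on the other sorts. We mark $\star:a_0\sim a_1$, and $\mathsf{hrefl}$ at the generic element of every sort.

In $\mathcal C$ we then have $e:\mathsf{Id}(a_0,a_1)$, and all sorts other than $\mathbf M$ are h-sets. On $\mathbf M$, the map $\mathsf{toHpty}$ has a contractible fibre over the image of $\mathsf{refl}$. By $\mathsf J$ it is an embedding, so $\mathbf M$ is a 1-type.

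**$F$ is not surjective.** Consider the context $\Gamma\triangleq(z:\mathbf Q(a_1,e_*u_0,u_1))$ of $\mathcal T_{\widehat E}$. By transport, the tuple $(a_1,e_*u_0,u_1,z)$ is identified with a tuple $(a_0,u_0,y,z')$. Applying $h$ gives a loop $\ell$ at $c$. Put $w\triangleq\mathsf{toHpty}(\ell)$. Then $F(\mathbf N(w))=\mathbf N(r(c))$, which contains $n$.

However, $\mathbf N(w)$ has no term over $\Gamma$. To see this, use the groupoid model [HS98]. Interpret $\mathbf A$ by the contractible groupoid on two objects, $\mathbf P$ and $\mathbf Q$ by points, and $\mathbf M$ by the group $\mathbb Z/2$. Let $h$ send the arrows between $a_0$ and $a_1$ to the generator. Interpret $\mathbf R$ by $\mathsf{Id}_{\mathbf M}$, $r$ by $\mathsf{refl}$, and $\mathbf N(w)$ by $\mathsf{Id}(w,r(c))$. This is a partially saturated model. In it, $\Gamma$ is a point, $\ell$ is the generator, and $\mathbf N(w)$ is empty.

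**Reduction to loops in $\mathbf M$.** Fix a context $\Delta$ of $\mathcal T$. Up to isomorphism, it is a list of variables of generating sorts.

Every representable type of $\mathcal C$ is isomorphic to $\mathbf 1$, so each $\Pi(A,B)$ is isomorphic to an instance of $B$. By induction on types, all types are 1-types, and so all identity types are h-sets. A loop in a $\Sigma$-type whose first projection is trivial comes from a loop in the fibre. By a second induction on types, it suffices to show that all loops in $\mathbf M$ over $\Delta$ are trivial.

**A model in local systems.** We use a groupoid-valued gluing, in the spirit of [Shu15] and of the parametricity argument of [Las14]. Let $\pi\Gamma$ be the groupoid of substitutions $\Delta\to\Gamma$ and $\simeq$-classes of identifications between them. This is functorial in $\Gamma$, and identifications between substitutions induce natural isomorphisms.

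Define a CwF over $\mathcal C$ as follows.

- Above $\Gamma$ lies a functor $\Gamma^\circ:\pi\Gamma\to\mathbf{Set}$. Write $\int\Gamma^\circ$ for its groupoid of elements.
- Above $A$ lies a functor $A^\circ:\pi(\Gamma.A)\times_{\pi\Gamma}\int\Gamma^\circ\to\mathbf{Set}$.
- Above substitutions and terms lie natural maps and natural sections.

Substitution is precomposition. Context extension and $\Sigma$ are given by pairs, and $\mathbf 1^\circ$ is a singleton. Representable types are required to be isomorphic to $\mathbf 1$, with singleton $A^\circ$, and $\Pi(A,B)^\circ$ is transferred from $B^\circ$. The value of $\mathsf{Id}(x,y)^\circ$ at $p$ is the proposition that the arrow determined by $p$ carries $x^\circ$ to $y^\circ$.

To interpret $\mathsf J$, let $\Gamma'\triangleq\Gamma.(y:A).\mathsf{Id}(x,y)$, and let $\iota:\Gamma\to\Gamma'$ be given by $(x,\mathsf{refl})$. The functor $\pi\iota$ is an equivalence. Since $p$ and $x^\circ$ determine $y^\circ$, the functor $\int\Gamma^\circ\to\int\Gamma'^\circ$ is the pullback of $\pi\iota$ along the covering $\int\Gamma'^\circ\to\pi\Gamma'$. So it is an equivalence too, and natural sections extend uniquely along it. There is thus a unique $\mathsf J^\circ$ for which $\mathsf J_\beta^\circ$ holds. Uniqueness makes it stable under substitution.

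Next we interpret the signature. For a variable $z:\mathbf Q(x,y_0,y_1)$ of $\Delta$, put $t_z\triangleq(x,y_0,y_1,z)\in\pi Z$.

- $\mathbf A^\circ$, $\mathbf R^\circ$ and $\mathbf N^\circ$ are singletons.
- $\mathbf P^\circ$ is constant. Its elements, called *labels*, are the pairs of terms $x:\mathbf A$, $y:\mathbf P(x)$ of $\mathcal T$ over $\Delta$. We put $u_i^\circ\triangleq(a_i,u_i)$.
- At $t\in\pi Z$ and labels $l_0,l_1$, the set $\mathbf Q^\circ$ consists of the variables $z:\mathbf Q(x,y_0,y_1)$ of $\Delta$ such that $t_z\simeq t$, $l_0=(x,y_0)$ and $l_1=(x,y_1)$.
- $\mathbf M^\circ(m)$ is the set of arrows of $\pi\mathbf M$ with target $m$, and $c^\circ\triangleq\mathrm{id}_c$.
- $h^\circ(t,z)$ is the image under $h$ of the arrow $t_z\to t$. This arrow is unique because $Z$ is an h-set.

In the first equation of $\mathcal T$, we have $l_0=(a_0,u_0)$, so both $t$ and $t_z$ begin with $(a_0,u_0)$. As $\Sigma_x\mathbf P(x)$ is an h-set, the arrow $t_z\to t$ comes from an identification of the last two components alone. On such tuples $h$ is constantly $c$, so $h^\circ=\mathrm{id}_c$. The second equation is symmetric.

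The remaining constants, for function extensionality and partial saturation, witness the contractibility of certain fibres $W$. They have unique interpretations if every value of $W^\circ$ is a singleton. These values are propositions, so it suffices to see that they hold.

- For function extensionality, this follows from the isomorphism between $\Pi(A,B)$ and an instance of $B$.
- For $a_0\sim a_1$, the values are equations in singletons.
- For a marked $\mathsf{hrefl}$, the value holds at $(\mathsf{refl},\mathsf J_\beta)$, and hence everywhere because $W$ is contractible.

By initiality, this CwF over $\mathcal C$ has a section.

**Conclusion.** Choose an element of $\Delta^\circ(\mathrm{id})$ as follows. Give a variable $y:\mathbf P(x)$ the label $(x,y)$, a variable $z$ of sort $\mathbf Q$ the value $z$, and a variable $m:\mathbf M$ the value $\mathrm{id}_m$. The choice for $z$ is valid because every term of sort $\mathbf P$ in $\mathcal T$ is a variable or some $u_i$, and so receives its own label.

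Now let $p$ be any loop at a term $m:\mathbf M$ over $\Delta$. At the chosen element, $p^\circ$ says that $p\circ m^\circ=m^\circ$ in the groupoid $\pi\mathbf M$. Hence $p\simeq\mathsf{refl}$. ∎

## 7. Future directions

Applications of Corollary 5.10 still require its two hypotheses, and we have not addressed the conjecture of [Boc23] that $\mathcal T\to\mathcal T^\infty_{\widehat E}$ is a weak equivalence for well-behaved $\mathcal T$. Theorem 5.7 does confine the truncatedness problem to the contexts over which terms are to be lifted. It would be interesting to know whether the local systems of Section 6 can solve that problem for theories of independent interest, such as monoidal categories.

## References

[Boc20] R. Bocquet. *Coherence of strict equalities in dependent type theories.* arXiv:2010.14166, 2020.

[Boc23] R. Bocquet. *Towards coherence theorems for equational extensions of type theories.* arXiv:2304.10343, 2023.

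[GS20] D. Gratzer and J. Sterling. *Syntactic categories for dependent type theory: sketching and adequacy.* Preprint, 2020.

[Hof95] M. Hofmann. *Conservativity of equality reflection over intensional type theory.* TYPES 1995.

[HS98] M. Hofmann and T. Streicher. *The groupoid interpretation of type theory.* In *Twenty-five years of constructive type theory*, Oxford Logic Guides 36, 1998.

[Isa18] V. Isaev. *Morita equivalences between algebraic dependent type theories.* arXiv:1804.05045, 2018.

[KHS19] A. Kaposi, S. Huber and C. Sattler. *Gluing for type theory.* FSCD 2019, LIPIcs 131, 25:1–25:19.

[KL25] K. Kapulkin and Y. Li. *Extensional concepts in intensional type theory, revisited.* Theoretical Computer Science, 2025. arXiv:2310.05706.

[Kov22] A. Kovács. *Staged compilation with two-level type theory.* ICFP 2022.

[Las14] M. Lasson. *Canonicity of weak ω-groupoid laws using parametricity theory.* MFPS 2014.

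[Our05] N. Oury. *Extensionality in the calculus of constructions.* TPHOLs 2005.

[Shu15] M. Shulman. *Univalence for inverse diagrams and homotopy canonicity.* Mathematical Structures in Computer Science, 2015. arXiv:1203.3253.

[Spa25] M. Spadetto. *Relating homotopy equivalences to conservativity in dependent type theories with computation axioms.* Logical Methods in Computer Science 21(3), 32:1–32:84, 2025.

[Uni13] The Univalent Foundations Program. *Homotopy Type Theory: Univalent Foundations of Mathematics.* 2013.

[WST19] T. Winterhalter, M. Sozeau and N. Tabareau. *Eliminating reflection from type theory.* CPP 2019.
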